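\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cb}{\operatorname{Cb}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\acl}{\operatorname{acl}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn=12854\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
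\def\nind{\mathop{\mathpalette\Notind{}}}

\begin{document}

\title{On independent copies and the Moosa--Pillay criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the following theorem of Moosa and Pillay. In a finite rank stable theory, a type generated by a family of types almost internal to a nonmodular minimal type $r$ is almost analysable in $r$, and is almost internal to $r$ if the theory has the canonical base property. Each of the two properties is shown to pass from a type to the type of one realisation over an independent one, and both halves of the theorem then follow by maximising a rank. Chatzidakis' structure theorems for canonical bases, on which the earlier proofs rest, are not needed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a criterion, due to Moosa and Pillay~\cite{mp}, for a type of finite rank to be almost internal to a minimal type. We assume the forking calculus as presented in~\cite{pillay96}. The standard facts that we use are listed at the end of this section.

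The criterion comes from complex geometry. By a theorem of Campana~\cite{campana81}, a compact space of K\"ahler-type is Moishezon as soon as any two of its points are joined by a chain of Moishezon subvarieties from a single compact analytic family. In the model-theoretic version, spaces become stationary types and being Moishezon becomes almost internality.

Throughout, $T$ is a complete stable theory in which every sort has finite $U$-rank, and everything takes place in $\overline{M}^{\operatorname{eq}}$ for a large saturated model $\overline M$. Lower case letters denote tuples that are algebraic over a finite subtuple. By $\cb(a/B)$ we mean the algebraic closure of the canonical base of $\stp(a/B)$; it is again such a tuple. A type is \emph{minimal} if it is stationary of $U$-rank one, and $\PP$ is the family of nonmodular (that is, not locally modular) minimal types.

\medskip
\noindent
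{\bf Canonical Base Property (CBP).}
\emph{For all $a$ and $B$, the type $\stp\big(\cb(a/B)/a\big)$ is almost $\PP$-internal.}
\medskip

This holds for compact complex spaces~\cite{pillay02}, though not in every finite rank theory~\cite{hpp}. It survives the naming of a set $C$, since the new canonical base is $\acl(Ce)$ with $e=\cb(a/BC)$, and $\stp(e/Ca)$ extends $\stp(e/a)$.

\begin{definition}[\cite{mp}]
A \emph{generating family} for a stationary type $\tp(a/A)$ is a stationary type $q(x,y)=\tp(a,b/A)$ such that $\tp(b/A)$ and $\tp(a/Ab)$ are stationary and
$$\acl(Aa)\cap\acl(Ab)=\acl(A).$$
Its \emph{fibres} are the types $q(x,b')$ with $b'\models\tp(b/A)$.
\end{definition}

Our aim is a simpler proof of the main theorem of~\cite{mp}.

\begin{theorem}[Moosa and Pillay]
\label{main}
Let $p\in S(A)$ be a nonalgebraic stationary type and $r$ a nonmodular minimal type. Assume that some fibre of a generating family for $p$ is almost $r$-internal.
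\begin{itemize}
\item[(i)] The type $r$ is nonorthogonal to $A$, all the fibres are almost $r$-internal, and $p$ is almost $r$-analysable.
\item[(ii)] If $T$ has the CBP then $p$ is almost $r$-internal.
\end{itemize}
\end{theorem}

That $p$ is nonalgebraic is tacit in~\cite{mp}. For algebraic $p$ the hypothesis says nothing about $r$, and the conclusions about $p$ and the fibres are trivial.

The original proof constructs a new generating family with fibres of rank one and then applies two theorems of Chatzidakis~\cite{chatzidakis}. The first decomposes a canonical base into orthogonal pieces. The second says that, under the CBP, $\cb(a/b)$ is almost $\PP$-internal over $\acl(a)\cap\acl(b)$. The shortest route that we know of in the later literature is as follows. Analysability is given by~\cite[Proposition~1.18]{chatzidakis}, which is deduced from the decomposition theorem. Almost $\PP$-internality is then given by an argument of Loesch~\cite[Proposition~2.5]{loesch}. That argument quotes the proposition just mentioned, and controls a tuple through its maximal almost internal part by means of the domination theorem of Palac\'in and Wagner~\cite[Theorem~3.6]{pw}.

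We use none of these results. Call $a'$ an \emph{independent copy of $a$ over $b$} if $a'\models\stp(a/b)$ and $a'\ind_b a$. By stationarity, $\tp(aa'/b)$ does not depend on the choice of $a'$. We show directly that almost $r$-analysability, and under the CBP almost $r$-internality, pass from $\stp(a/b)$ to $\stp(a/a')$. So $b$ may be replaced by $a'$, which raises the rank of the fibre unless $a$ is already independent of $b$. This proves both parts at once.

The idea of maximising a rank and passing to an independent copy occurs in Loesch's argument, where the rank is that of the maximal almost internal part. The proof of Proposition~\ref{weak} borrows two devices from~\cite{pw}, as indicated there. What we add is the direct proof of Proposition~\ref{copy} by way of Lemma~\ref{mask}, and the reduction of the whole theorem to statements about independent copies.

Section~\ref{analysability} treats analysability and Section~\ref{consequence} treats internality. Theorem~\ref{main} is deduced in Section~\ref{criterion}.

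\medskip

It remains to recall the definitions. Let $\bS$ be a family of minimal types. A stationary type over $B$ is \emph{almost $\bS$-internal} if it has a realisation $a\in\acl(Du)$, where $D\supseteq B$, $a\ind_BD$, and $u$ is a finite tuple of realisations of members of $\bS$ whose domains lie in $D$. The type $\stp(a/B)$ is \emph{almost $\bS$-analysable} if there are $a_1,\dots,a_n=a$ with each $\stp(a_i/Ba_1\dots a_{i-1})$ almost $\bS$-internal. Both notions depend only on the nonorthogonality classes of the members of $\bS$.

A nonalgebraic type over $B$ that is almost analysable in a single minimal type $s$ is nonorthogonal to $s$. In that case $s$ is \emph{nonorthogonal to $B$}, that is, to all of its own $\acl(B)$-conjugates, and so $s$ can be replaced by the family of these conjugates. In particular part~(b) below also applies to single minimal types.

\begin{fact}
\label{facts}
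Let $\bS$ be a family of minimal types and $r$ a minimal type.
\begin{itemize}
\item[(a)] $\cb(a/B)$ is the least algebraically closed $B'\subseteq\acl(B)$ with $a\ind_{B'}B$ (here $a$ could be any small tuple). It is algebraic over finitely many $B$-independent realisations of $\stp(a/B)$.
\item[(b)] Suppose $\bS$ is $\acl(B)$-invariant. The class of $a$ with $\stp(a/B)$ almost $\bS$-internal is closed under concatenation, conjugation over $\acl(B)$, and passing to tuples from $\acl(Ba)$. For $B'\supseteq B$, if $\stp(a/B)$ is almost $\bS$-internal then so is $\stp(a/B')$, and the converse holds when $a\ind_BB'$. The same is true of almost $\bS$-analysability, which is moreover transitive: if it holds of $\stp(c/B)$ and $\stp(a/Bc)$ then it holds of $\stp(a/B)$.
\item[(c)] If $a\notin\acl(B)$ then there is $d\in\acl(Ba)\setminus\acl(B)$ with $\stp(d/B)$ almost internal to some minimal type.
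\item[(d)] A type that is both almost $\bS$-internal and almost $r$-analysable is almost $r$-internal. If it is nonalgebraic then some member of $\bS$ is nonorthogonal to~$r$.
\end{itemize}
\end{fact}

\begin{proof}
For (a)--(c) see Chapters~1, 2 and~7 of~\cite{pillay96} and Sections~3.3 and~3.4 of~\cite{wagner}. For~(d), take $a,D,u$ witnessing almost $\bS$-internality with $u$ as short as possible. No coordinate $u_i$ is independent of $a$ over $D$, or it could be moved into $D$. So $u_i\in\acl(Da)\setminus\acl(D)$. Thus $\stp(u_i/D)$ is a nonforking extension of a member of $\bS$ and is almost $r$-analysable, hence nonorthogonal to $r$. Both assertions follow.
\end{proof}

\section{Canonical bases and analysability}
\label{analysability}

In this section $r$ is a minimal type over $\emptyset$, and the CBP is not assumed.

The following proposition can be read off from~\cite[Proposition~1.18]{chatzidakis}, but it has a short direct proof. The set $E$ is borrowed from the treatment of weak ampleness in~\cite{pw}. The construction of $f$ follows the proof of~\cite[Theorem~3.6]{pw}, a theorem that goes back to Buechler~\cite{buechler}.

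\begin{proposition}
\label{weak}
If $\stp(a/b)$ is almost $r$-analysable then so is $\stp\big(\cb(a/b)/a\big)$.
\end{proposition}

\begin{proof}
Let $E$ be the set of elements of $\acl(b)$ whose strong type over $a$ is almost $r$-analysable. Having finite rank, $E$ is algebraic over a finite subset. By Fact~\ref{facts}(b), $E$ is algebraically closed, $\stp(E/a)$ is almost $r$-analysable, and
\begin{equation}
\label{meet}
\acl(Ea)\cap\acl(b)=E.
\end{equation}
It suffices to show that $a\ind_Eb$, as then $\cb(a/b)\subseteq E$. Suppose not.

We first find an almost internal part of $b$ that forks with $a$. Choose a possibly empty tuple $c\in\acl(Ea)$ with $c\ind_Eb$ and $U(c/E)$ maximal. Then $a\notin\acl(Ec)$, so Fact~\ref{facts}(c) gives $d\in\acl(Ea)\setminus\acl(Ec)$ with $\stp(d/Ec)$ almost internal to a minimal type $s$. Let $\bS$ be the family of all conjugates of $s$, and let $f=\cb(cd/b)$. By maximality $cd\nind_Eb$, whereas $cd\ind_{Ef}b$. So $cd\nind_Ef$, and hence
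\begin{equation}
\label{forks}
a\nind_Ef.
\end{equation}
Now $f\subseteq\acl(c_1d_1\dots c_nd_n)$ for some $b$-independent realisations $c_id_i$ of $\stp(cd/b)$. So $\stp(f/Ec_1\dots c_n)$ is almost $\bS$-internal. The $c_i$ are independent over $b$ and each is independent of $b$ over $E$, so that $c_1\dots c_n\ind_Eb$. As $f\subseteq\acl(b)$, it follows that $\stp(f/E)$ is almost $\bS$-internal.

Next we compare $s$ with $r$. Let $g=\cb(f/Ea)$. The type $\stp(g/b)$ is
\begin{itemize}
\item almost $\bS$-internal, because $g$ is algebraic over $E$-conjugates of $f$ and $E\subseteq\acl(b)$;
\item almost $r$-analysable, because $g\subseteq\acl(Ea)\subseteq\acl(ab)$;
\item nonalgebraic, because $g\not\subseteq E$ by~\eqref{forks}, and so $g\not\subseteq\acl(b)$ by~\eqref{meet}.
\end{itemize}
By Fact~\ref{facts}(d) some member of $\bS$ is nonorthogonal to $r$. Since $r$ is over $\emptyset$, they all are. So $\stp(f/E)$, and with it $\stp(f/Ea)$, is almost $r$-internal. By transitivity $\stp(f/a)$ is almost $r$-analysable. Hence $f\subseteq E$, contradicting~\eqref{forks}.
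\end{proof}

\begin{corollary}
\label{weakcopy}
If $\stp(a/b)$ is almost $r$-analysable and $a'$ is an independent copy of $a$ over $b$, then $\stp(a/a')$ is almost $r$-analysable.
\end{corollary}

\begin{proof}
Let $e=\cb(a/b)=\cb(a'/b)$. As $a\ind_eb$, the type $\stp(a/e)$ is almost $r$-analysable, and hence so is $\stp(a/a'e)$. By Proposition~\ref{weak} so is $\stp(e/a')$. Now use transitivity.
\end{proof}

\section{A consequence of the CBP}
\label{consequence}

We now want Corollary~\ref{weakcopy} with internality in place of analysability. Geometrically, $\stp(a/a')$ describes the locus swept out by the fibres through the point $a'$. That point gives a section of this subfamily, which is the situation of~\cite[Th\'eor\`eme~2]{campana81}. Moosa~\cite[Section~3]{moosa} proved a model-theoretic form of that theorem, stronger than we need when the fibres have rank at least two, but derived it from the theorems of Chatzidakis.

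Applying the CBP to $\stp(a/b)$ gives only an analysis of $\stp(a/a')$ in two steps. We will instead apply it to the pair formed by $a$ and a tuple of realisations of $r$ witnessing internality. The point is that this tuple can be made independent of $ab$, so that it can be discarded afterwards.

\begin{definition}
A \emph{triangle} for a minimal type $r\in S(C)$ is a triple $u,v,w$ of realisations of $r$, pairwise independent over $C$, with $u\in\acl(Cvw)$.
\end{definition}

\begin{remark}
\label{triangle}
Every nonmodular minimal type has a nonforking extension with a triangle. Indeed, its pregeometry is nontrivial, and so contains a minimal dependent set with at least three elements. Add all but three of them to the base.
\end{remark}

The next lemma imitates the familiar device of writing an element of a stable group as a product of two generics, each independent of it.

\begin{lemma}
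\label{mask}
Suppose $r$ is a minimal type over $\emptyset$ with a triangle, and $\stp(a/b)$ is almost $r$-internal. Then there are a set $D$ containing $b$ and a finite tuple $v$ of realisations of $r$ such that
$$a\ind_bD,\qquad a\in\acl(Dv),\qquad v\ind ab.$$
\end{lemma}

\begin{proof}
Take $B$ containing $b$ and realisations $u=(u_1,\dots,u_n)$ of $r$ with $a\ind_bB$ and $a\in\acl(Bu)$. Discarding redundant coordinates, we may assume that the $u_i$ are independent over $\emptyset$. By stationarity, $u$ then has the same type as the tuple of first vertices of $n$ independent triangles. So there are $n$-tuples $v,w$ of realisations of $r$ with $v\ind u$, $w\ind u$ and $u\in\acl(vw)$. Choose them with $vw\ind_uaB$. Then $v\ind aB$ and $w\ind aB$, and $D=Bw$ is as required.
\end{proof}

\begin{proposition}
\label{copy}
Suppose $T$ has the CBP and $r$ is a minimal type over $\emptyset$ with a triangle. If $\stp(a/b)$ is almost $r$-internal and $a'$ is an independent copy of $a$ over $b$, then $\stp(a/a')$ is almost $r$-internal.
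\end{proposition}

\begin{proof}
Take $D$ and $v$ from Lemma~\ref{mask}, and let $a'v'$ realise $\stp(av/D)$ independently of $av$ over $D$. Since $a\ind_bD$, we have
\begin{equation}
\label{free}
a\ind_ba'v'.
\end{equation}
In particular this $a'$ is an independent copy of $a$ over $b$, and it is enough to prove the proposition for it.

Let $e=\cb(av/D)=\cb(a'v'/D)$. From $a\in\acl(Dv)$ and $av\ind_eD$ we get $a\in\acl(ev)$. Likewise $a'\in\acl(ev')$, so that $\stp(a'v'/e)$ is almost $r$-internal. Hence $\stp(e/a'v')$ is almost $r$-analysable by Proposition~\ref{weak}. It is also almost $\PP$-internal by the CBP, and so it is almost $r$-internal by Fact~\ref{facts}(d). As $a\in\acl(ev)$ and $v$ is a tuple of realisations of $r$, it follows that $\stp(a/a'v')$ is almost $r$-internal.

It remains to remove $v'$. We have $v'\ind a'b$ because $v\ind ab$, and $v'\ind_{a'b}a$ by~\eqref{free}. So $v'\ind aa'b$, and in particular $a\ind_{a'}v'$. Therefore $\stp(a/a')$ is almost $r$-internal.
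\end{proof}

\section{The internality criterion}
\label{criterion}

We first prove the theorem when $A=\emptyset$ and $r$ is over $\emptyset$. The general case will follow by naming parameters.

\begin{proposition}
\label{descent}
Suppose $r$ is a minimal type over $\emptyset$ and $\acl(a)\cap\acl(b)=\acl(\emptyset)$.
\begin{itemize}
\item[(i)] If $\stp(a/b)$ is almost $r$-analysable then so is $\stp(a)$.
\item[(ii)] Suppose $T$ has the CBP and $r$ has a triangle. If $\stp(a/b)$ is almost $r$-internal then so is $\stp(a)$.
\end{itemize}
\end{proposition}

\begin{proof}
The same argument proves both parts. Keeping $a$ fixed, choose $b$ satisfying the hypotheses with $U(a/b)$ maximal. Let $a'$ be an independent copy of $a$ over $b$. Since $a\ind_ba'$,
$$\acl(a)\cap\acl(a')\subseteq\acl(a)\cap\acl(b)=\acl(\emptyset).$$
So, by Corollary~\ref{weakcopy} in case~(i) and Proposition~\ref{copy} in case~(ii), the hypotheses also hold with $a'$ in place of $b$. By maximality,
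$$U(a/a')\leq U(a/b)=U(a/a'b).$$
Thus $a\ind_{a'}b$ as well as $a\ind_ba'$. As $\tp(a'b)=\tp(ab)$, this gives
$$\cb(a/a'b)\subseteq\acl(a')\cap\acl(b)=\acl(\emptyset).$$
Hence $a\ind b$, and Fact~\ref{facts}(b) finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\tp(a,b/A)$ be the generating family, with $b$ chosen so that the fibre $\tp(a/Ab)$ is almost $r$-internal.

By Fact~\ref{facts}(c) there is $d\in\acl(Aa)\setminus\acl(A)$ with $\stp(d/A)$ almost internal to a minimal type $s$. In particular $s$ is nonorthogonal to $A$. Since $\acl(Aa)\cap\acl(Ab)=\acl(A)$, the type $\stp(d/Ab)$ is nonalgebraic, and it is almost internal both to $s$ and to $r$. By Fact~\ref{facts}(d), $r$ is nonorthogonal to $s$, and hence to $A$. As $\tp(b/A)$ is stationary, every fibre is almost internal to an $\acl(A)$-conjugate of $r$, and therefore to $r$.

We are free to replace $r$ by any minimal type nonorthogonal to it. By Remark~\ref{triangle} we may assume that $r$ is over a set $C\supseteq A$ and has a triangle. Passing to an $\acl(A)$-conjugate, we may also assume that $C\ind_Aab$. Then
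$$\acl(Ca)\cap\acl(Cb)=\acl(C).$$
Indeed, if $h$ lies in the intersection then $Ch\ind_{Aa}b$ and $Ch\ind_{Ab}a$. So $\cb(Ch/Aab)\subseteq\acl(Aa)\cap\acl(Ab)=\acl(A)$, whence $h\ind_Ca$ and $h\in\acl(C)$.

The type $\stp(a/Cb)$ is almost $r$-internal, so we can name $C$ and apply Proposition~\ref{descent}. We find that $\stp(a/C)$ is almost $r$-analysable, and that it is almost $r$-internal if $T$ has the CBP. Since $a\ind_AC$ and $r$ is nonorthogonal to $A$, the same is true of $p$ by Fact~\ref{facts}(b).
\qed

\end{document}
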